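\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\MF}{MF}
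\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Fukaya categories of closed surfaces and the circle at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Pascaleff and Sibilla that the Fukaya category of a closed surface of genus $g\geq 2$ is the limit of the wrapped Fukaya categories of the pieces of a pants decomposition. We realize the restriction functors as pull-backs along covering maps. The gluing statement then becomes a question about which geodesics of the hyperbolic plane cross each other.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Closed surfaces of genus $g\geq 2$ have been a testing ground for homological mirror symmetry since the work of Seidel \cite{Se11} and Efimov \cite{Ef}. Surfaces with punctures are better understood. The wrapped Fukaya category of the pair of pants was computed by Abouzaid--Auroux--Efimov--Katzarkov--Orlov \cite{AAEKO}, and there are combinatorial models for all punctured surfaces \cite{DK,HKK}. Seidel \cite{Se12} proposed that the Fukaya category of a surface should be assembled from copies of the category of the pair of pants. In the punctured case this was established by Lee \cite{Lee}, using specially designed Hamiltonians, and by Pascaleff--Sibilla \cite{PS19}, using skeleta. The recent descent theorems of Pascaleff \cite{Pa} and Hu--Shende \cite{HS} also concern exact manifolds.

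A closed surface has no Liouville structure, so even the restriction functor to a pair of pants has to be constructed. The gluing theorem in this case is due to Pascaleff--Sibilla \cite{PS21}. They pass to a $\bZ^g$-cover, which is exact but of infinite type, and extend the theorem of \cite{PS19} to it. They then descend by classifying equivariant objects, building on the classification results of \cite{HKK,AS}. A second route is to adapt Lee's Hamiltonians, as Auroux--Smith do for a closed surface cut along one curve \cite[Corollary 5.8]{AS}; see also the survey \cite{Au}. For a general theory of Fukaya categories with supports, see \cite{AGV}.

In this article we give a direct proof. It does not use the gluing theorem for punctured surfaces, the classification of objects, or Floer theory with special Hamiltonians.

\subsection{Main results}
Let $\cP$ be a pants decomposition of a surface $\Sigma$. We enlarge the pants $P\in \cP$ so that they overlap in cylinders $C$, and we write $\cC$ for the set of these cylinders. A pair of pants is allowed to overlap itself.

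\begin{theorem}[Pascaleff--Sibilla]
\label{main}
Let $\Sigma$ be a closed surface of genus $g\geq 2$ with a pants decomposition $\cP$. There is an equivalence
\begin{equation}
\label{limit}
\Fuk(\Sigma)\simeq \varprojlim\Big(\prod_{P\in\cP}\Fuk(P)\rightrightarrows\prod_{C\in\cC}\Fuk(C)\Big),
\end{equation}
where the right-hand side is the homotopy equalizer of the Viterbo restriction functors between wrapped Fukaya categories. This holds both for the Fukaya category over the Novikov field and for the balanced Fukaya category over the ground field.
\end{theorem}

Let us explain the idea. The completion of $P$ is not a subset of $\Sigma$, but it is a covering space of $\Sigma$. In the same way the completion of $C$ covers that of $P$. We define restriction as pull-back along these coverings. All curves and arcs then lift to lines in one hyperbolic plane, and their Floer cohomology is decided by the cyclic order of their endpoints. Under infinite wrapping, the pieces of a closed geodesic $L$ turn into a zigzag of geodesics. The \v{C}ech complex which computes morphisms out of $L$ in the limit (\ref{limit}) can be read off from the way other lines meet this zigzag.

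The rest of the argument follows Serre's theorems on ample line bundles. The role of $\cO(1)$ is played by the product $\tau$ of the Dehn twists along the pants curves. After applying a high power of $\tau$, the first \v{C}ech cohomology vanishes, which gives full faithfulness. After applying a high power of $\tau$, local sections extend, which gives essential surjectivity.

Besides the foundations of Floer theory on surfaces, we import two geometric inputs. One is the standard fact that a chain of $2g$ curves split-generates $\Fuk(\Sigma)$. The other is the description of the wrapped categories of the cylinder and the pair of pants. Both are stated in Section \ref{prelimfuk}. Given these, we never have to compute a product beyond $\mu^2$. In Section \ref{mirror} we recover the form of Theorem \ref{main} given in \cite{PS21} in terms of matrix factorizations, including the area parameter. We do not address the geometrization theorem of \cite{PS21}.

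\begin{remark}
Several of our tools are borrowed. Defining wrapped categories by localization is an idea of Abouzaid--Seidel, developed in \cite{GPS20}. Counting polygons in the universal cover goes back at least to \cite{Ab}. The category formed by the chords of a circle appears in \cite{IT,DK}. Our zigzags are of the kind found in Thurston's spiralling ideal triangulations, and measuring twisting in an annular cover is a standard device in surface topology. Strong twisting along the pants curves is also central to \cite{Lee}.
\end{remark}

\section{Preliminaries}

\subsection{Notations and conventions}
Let $k$ be a field of characteristic zero, and let $\Lambda$ be the Novikov field over $k$ with parameter $q$. We treat two settings at once.
\begin{itemize}
\item $\kappa=\Lambda$. Then $\Fuk(\Sigma)$ is the Fukaya category of unobstructed immersed curves \cite[Section 2]{AS}, and a polygon has weight $q^{\Area}$.
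\item $\kappa=k$. Then $\Fuk(\Sigma)$ is the balanced Fukaya category \cite[Section 6]{Se11}, and every polygon has weight $1$.
\end{itemize}
All categories are $\bZ/2$-graded $\kappa$-linear $A_\infty$-categories, and $\Fuk(-)$ is always triangulated and split-closed. Closed curves carry the non-trivial spin structure. Reversing the orientation of a curve or an arc shifts the corresponding object.

We fix a hyperbolic metric on $\Sigma$ whose area form is a constant multiple of the symplectic form. Up to equivalence the balanced category does not depend on the balancing form, and we use the one given by the Levi-Civita connection. A curve is then balanced when its total geodesic curvature vanishes. In particular, closed geodesics and their Hamiltonian perturbations are balanced.

A \emph{piece} is a cylinder $C$, a pair of pants $P$, or $\Sigma$ itself. We write $\ell_C$ for the core circle of $C$. A \emph{flag} $h=(C\subset P)$ is one of the three collars of a pair of pants. Every cylinder belongs to two flags. The right-hand side of (\ref{limit}) is the limit of the diagram with one arrow $R_h:\Fuk(P)\to\Fuk(C)$ for each flag, where $R_h$ is Viterbo restriction \cite{AbS}.

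\subsection{Preliminaries on localization}
The following argument is that of \cite[Section 3.5]{GPS20}.

\begin{lemma}
\label{localization}
Let $\cO$ be an $A_\infty$-category, and let $\cZ$ be a set of morphisms in $H^0\cO$. Let $\cdots\to K^1\to K^0$ be a sequence of morphisms in $\cZ$ such that the functor $Y\mapsto\varinjlim_n H^*\cO(K^n,Y)$ inverts $\cZ$. Then
\[
\varinjlim_n H^*\cO(K^n,Y)\cong H^*\cO[\cZ^{-1}](K^0,Y).
\]
\end{lemma}

\begin{proof}
The homotopy colimit of the left modules $\cO(K^n,-)$ is $\cZ$-local, so localization does not change it. On the other hand, localization commutes with colimits and makes the system constant.
\end{proof}

\subsection{Preliminaries on the Fukaya category}
\label{prelimfuk}
For curves in general position on a surface, the Floer operations are signed counts of immersed polygons with convex corners. These counts satisfy the $A_\infty$-relations, and they are invariant under Hamiltonian isotopy on the level of cohomology. We refer to \cite{Ab} and \cite[Section 13]{Se08}.

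A \emph{chain} is a sequence of simple closed geodesics $\zeta_1,\dots,\zeta_{2g}$ in which consecutive curves meet once and all other pairs are disjoint.

\begin{theorem}[{\cite[Section 6]{Se11}, \cite[Proposition 2.15]{AS}}]
\label{chain}
Every chain split-generates $\Fuk(\Sigma)$.
\end{theorem}

This comes from the exact triangle for a Dehn twist and the chain relation in the mapping class group. We fix a chain $\zeta_1,\dots,\zeta_{2g}$ in which no curve is isotopic to a pants curve. To find one, apply a high power of a pseudo-Anosov map to any chain.

Next consider a flag $h=(C\subset P)$. Number the boundary circles of $P$ so that $C$ is the collar of the first. The \emph{seam} $K_{ij}$ is the embedded arc running from the $i$-th circle to the $j$-th, and we set $K_C=K_{12}\cap C$. We use the following facts.
\begin{enumerate}
\item[(W1)] The arc $K_C$ generates $\Fuk(C)\simeq\Perf\kappa[t^{\pm1}]$, and any two of the three seams generate $\Fuk(P)$ \cite{AAEKO}.
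\item[(W2)] The functor $R_h$ identifies $\Fuk(C)$ with the quotient of $\Fuk(P)$ by $K_{23}$ \cite[Proposition 11.2]{GPS24}.
\end{enumerate}
Let $t_P$ and $t_C$ be the Reeb chords of $K_{12}$ and $K_C$ which go once around the first boundary circle. They act by non-zero scalars on the one-dimensional spaces $HF(\ell_C,K_{12})$ and $HF(\ell_C,K_C)$, and we rescale them so that both scalars are $1$. Viterbo restriction intersects arcs with $C$, preserves the homology classes of chords, and does not alter Floer cohomology with a closed curve inside $C$. Hence
\begin{equation}
\label{viterbo}
K_{23}\mapsto 0,\qquad K_{12}\mapsto K_C,\qquad t_P\mapsto t_C.
\end{equation}

\begin{lemma}
\label{unique}
Any exact functor $\Fuk(P)\to\Fuk(C)$ satisfying (\ref{viterbo}) is isomorphic to $R_h$.
\end{lemma}

\begin{proof}
By (W2) it is $R_h$ followed by an endofunctor of $\Perf\kappa[t_C^{\pm1}]$ which fixes $K_C$ and the class of $t_C$. The algebra $\kappa[t_C^{\pm1}]$ is a localization of a free algebra, so this endofunctor is isomorphic to the identity.
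\end{proof}

\subsection{Lines in the hyperbolic plane}
Let $\bH$ be the hyperbolic plane. We orient its circle at infinity counterclockwise, which is the direction of wrapping. We write $I^-$ and $I^+$ for the initial and terminal points of an interval $I$ of this circle.

A \emph{line} is a properly embedded oriented curve in $\bH$ converging to two distinct points at infinity. Two lines $x,y$ are \emph{linked} if their four endpoints are distinct and alternate. In this case the \emph{sweep} of $(x,y)$ is the union of the two closed intervals which run in the positive direction from an endpoint of $y$ to the next endpoint of $x$.

\begin{lemma}
\label{lines}
Let $x,y,z$ be lines in general position, with six distinct endpoints.
\begin{enumerate}
\item The space $HF(x,y)$ is one-dimensional if $x$ and $y$ are linked, and is zero otherwise.
\item Let $0\neq f\in HF(x,y)$. If $z$ has no endpoint in the sweep of $(x,y)$, then composition with $f$ gives isomorphisms
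\[
HF(y,z)\to HF(x,z),\qquad HF(z,x)\to HF(z,y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The symplectic form is exact on $\bH$ and lines are contractible, so the area weights can be removed by rescaling the generators. After compactly supported isotopies we may assume that linked lines meet once and unlinked lines are disjoint. This gives (1). In (2), the line $z$ is linked with both $x$ and $y$ or with neither. In the first case the endpoints occur in the order $z,y,x,z,y,x$. The three lines then bound exactly one triangle, whose sides are $x,y,z$ in counterclockwise order. This triangle computes both maps.
\end{proof}

\section{Covering spaces and restriction functors}
\label{covers}
In this section we place the Fukaya categories of all the pieces inside a single category $\cE$. The functor from $\Fuk(\Sigma)$ to the limit will then be a restricted Yoneda functor.

\subsection{Walls, chambers and gaps}
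Write $\Sigma=\bH/\Pi$. We call \emph{walls} the lifts to $\bH$ of the geodesics isotopic to the pants curves. The walls cut $\bH$ into closed convex regions, the \emph{chambers}. A \emph{cell} is a wall, a chamber, or $\bH$ itself. The $\Pi$-orbits of cells are the pieces, and the $\Pi$-orbits of pairs (wall $\subset$ chamber) are the flags. We will often use that two lifts of closed geodesics which share an endpoint coincide.

The \emph{gaps} of a wall are the two open intervals into which its endpoints cut the circle at infinity. A chamber has one gap for each of its walls, namely the open interval lying behind that wall. The gaps of a chamber are pairwise disjoint, and each of them lies in a gap of any given wall of the chamber.

Let $\sigma$ be a wall or a chamber lying over the piece $S$, and let $\Pi_\sigma$ be its stabilizer. The covering space $\widehat S=\bH/\Pi_\sigma$ is obtained from $S$ by attaching cylindrical ends of infinite area, so it is the completion of $S$. Its boundary at infinity is the quotient by $\Pi_\sigma$ of the union of the gaps of $\sigma$.

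From now on we use the words \emph{curve} and \emph{arc} in a restricted sense.
\begin{itemize}
\item A \emph{curve} is a simple closed geodesic of $\Sigma$ which is not isotopic to a pants curve, with a chosen orientation. Every curve meets the pants curves. A \emph{lift} of a curve is a component $x$ of its preimage in $\bH$, and we set $\sigma(x)=\bH$.
\item In each $\widehat S$, for $S\neq\Sigma$, we choose one oriented geodesic in every isotopy class of essential embedded arcs. These are the \emph{arcs}. A \emph{lift} of an arc consists of a cell $\sigma$ over $S$ and a component $x$ of the preimage of the arc under $\bH\to\bH/\Pi_\sigma=\widehat S$. We denote it by $x$ and set $\sigma(x)=\sigma$.
\end{itemize}
The group $\Pi$ acts simply transitively on the lifts of an arc. The endpoints of such a lift $x$ lie in two different gaps of $\sigma(x)$.

For each arc $K$ we choose geodesic arcs $K=K^0,K^1,K^2,\dots$ by sliding both ends in the positive direction, through a total distance tending to infinity. If a lift $x$ ends in the gaps $I$ and $J$, then the endpoints of the corresponding lifts $x^n$ converge monotonically to $I^+$ and $J^+$. We let
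\[
x^\infty=\text{the geodesic joining $I^+$ to $J^+$}.
\]
For each curve $K$ we choose small Hamiltonian perturbations $K^n$, for $n\geq 0$, and we set $x^\infty=x$.

We make all these choices generically, which amounts to countably many conditions. Thus lifts of distinct objects $K^n$ are transverse and have no triple points. They also have no common endpoints, unless they are perturbations of the same lift of a curve.

\subsection{A category of curves and arcs}
Order the three types of pieces by $C<P<\Sigma$. We say that $K^n$ \emph{precedes} $Y^m$ if the piece of $K$ has smaller type than that of $Y$, or if the types agree and $n>m$.

\begin{definition}
The directed $A_\infty$-category $\cO$ has as objects all the $K^n$. If $K^n$ precedes $Y^m$, then $\cO(K^n,Y^m)$ is spanned by the $\Pi$-orbits of triples $(x,y,p)$, where $x$ and $y$ are lifts of $K$ and $Y$ with $\sigma(x)\subseteq\sigma(y)$, and $p\in x^n\cap y^m$. The only other morphisms are the multiples of strict units. The operations count $\Pi$-orbits of immersed convex polygons in $\bH$, with the usual signs and weights.
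\end{definition}

The $A_\infty$-relations follow from those for finitely many lines in $\bH$, once we know that the counts are finite.

\begin{lemma}
\label{finite}
Only finitely many orbits of polygons have given inputs.
\end{lemma}

\begin{proof}
Let the sides lie on the lines $x_0,\dots,x_d$, with input corners $p_i\in x_{i-1}\cap x_i$. Each line is a geodesic or covers a balanced closed curve, so the integral of the geodesic curvature along a side is bounded. By Gauss--Bonnet the area of the polygon is bounded.

Use $\Pi$ to fix $(x_0,x_1,p_1)$. Suppose that $x_0,\dots,x_i$ and $p_1,\dots,p_i$ are fixed. We claim that there are finitely many possibilities for the next corner, together with the next line. If $x_i$ comes from an arc, then its stabilizer is trivial, and for $i<d$ the next input determines both. For $i=d$ the geodesics $x_0$ and $x_d$ meet at most once.

Suppose that $x_i$ covers a closed curve. Choose a small disc in $\Sigma$ which is bisected by this curve and misses the other closed curves involved. The lines coming from arcs are among $x_0,\dots,x_{i-1}$, and they share no endpoint with $x_i$. So they meet only finitely many of the lifts of the disc along $x_i$. Whenever the $i$-th side runs through one of the remaining lifts, the polygon covers half of it, because the degree of the immersion jumps by one across that side. Hence the length of the $i$-th side is bounded, and the claim follows.

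Finally, only finitely many immersed polygons have a given boundary.
\end{proof}

Let $\cZ$ be the set of continuation classes $K^{n+1}\to K^n$. For an arc, this class is a generator of $HF(x^{n+1},x^n)$. We set
\[
\cE=\cO[\cZ^{-1}],
\]
and write $K$ for the object $K^0$ of $\cE$. For lifts $x,y$ with $\sigma(x)\subseteq\sigma(y)$, other than two lifts of the same curve, we put $HW(x,y)=\varinjlim_n HF(x^n,y^0)$.

\begin{proposition}
\label{homs}
\begin{enumerate}
\item Unless $K$ and $Y$ are the same curve, we have
\[
H^*\cE(K,Y)=\bigoplus HW(x,y),
\]
where the sum is over the $\Pi$-orbits of pairs of lifts with $\sigma(x)\subseteq\sigma(y)$. The space $HW(x,y)$ is one-dimensional if $x^\infty$ and $y$ are linked, and is zero otherwise.
\item For each piece $S$, the objects of $\cE$ belonging to $S$ span a subcategory which is Morita equivalent to $\Fuk(S)$.
\end{enumerate}
\end{proposition}

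\begin{proof}
(1) We compute the colimit and check the hypothesis of Lemma \ref{localization}. If $K$ is a curve, both follow from Hamiltonian invariance on $\Sigma$ and Lemma \ref{lines}(1).

Let $K$ be an arc. The endpoints of $x^\infty$ are endpoints of walls contained in $\sigma(x)$. So they are not endpoints of $y$, and if $Y$ is an arc they lie in no gap of $\sigma(y)$. For $n\gg0$ the sweep of $(x^{n+1},x^n)$ therefore misses the endpoints of $y$. By Lemma \ref{lines} the system $HF(x^n,y^0)$ stabilizes, with the stated dimension.

If $Y$ is an arc, the sweep of $(y^{m+1},y^m)$ is a compact subset of the gaps of $\sigma(y)$, so it misses the endpoints of $x^n$ for $n\gg0$. Hence $HF(x^n,y^{m+1})\to HF(x^n,y^m)$ is an isomorphism. If $Y$ is a curve, this map is an isomorphism by Hamiltonian invariance. Indeed, we can move $x^n$ so that it meets a thin strip around $y$ in at most one segment, and such a segment gives exactly one triangle. So Lemma \ref{localization} applies.

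(2) Let $\cO_S\subset\cO$ be the full subcategory belonging to $S$. Lemma \ref{localization} computes the same morphisms for its localization, which therefore embeds in $\cE$. If $S\neq\Sigma$, then $\cO_S$ counts polygons in $\widehat S$. Its localization is by definition the wrapped category of our arcs \cite[Section 3.5]{GPS20}, and these generate by (W1). If $S=\Sigma$, then $\cO_S$ is a directed subcategory of $\Fuk(\Sigma)$, where the continuation classes are invertible. The induced functor from the localization is fully faithful by Lemma \ref{localization}. Its image contains the $\zeta_i$, so it split-generates.
\end{proof}

Composition in $H^*\cE$ is the sum of the products $HW(y,z)\otimes HW(x,y)\to HW(x,z)$, each computed in $\bH$ from $x^n,y^m,z^0$ with $n\gg m\gg0$. For $0\neq f\in HW(x,y)$ we define the \emph{sweep of $f$} to be the limit of the sweeps of $(x^n,y^m)$, as $n\to\infty$ and then $m\to\infty$. It consists of two closed intervals, possibly reduced to points, which run from the endpoints of $y^\infty$ to those of $x^\infty$. Lemma \ref{lines} gives the following rule:
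\begin{equation}
\label{rule}
\text{if $z$ has no endpoint in the sweep of $f$, then } f^*:HW(y,z)\xrightarrow{\ \cong\ }HW(x,z).
\end{equation}

\subsection{Restriction functors}
Let $y$ be a lift of a curve or an arc, and let $\sigma\subsetneq\sigma(y)$ be a cell. Both endpoints of $y$ lie in gaps of $\sigma$. For a curve this holds because $y$ is periodic and meets walls, so that it stays in no chamber forever. We say that $y$ \emph{crosses} $\sigma$ if the two gaps are different.

In that case $y$ projects to an essential embedded arc in $\bH/\Pi_\sigma$. So one of our arcs has a lift $y_\sigma$ with cell $\sigma$ which ends in the same two gaps as $y$. It is unique if $\sigma$ is a chamber, and if $\sigma$ is a wall any lift with that cell will do. By Proposition \ref{homs} there is a non-zero class
\[
\eta_\sigma\in HW(y_\sigma,y).
\]
We orient $y_\sigma$ in the same way as $y$, so that $\eta_\sigma$ is even, like a continuation class. The group $\Pi$ acts freely on the crossing pairs $(\sigma,y)$, and we make our choices equivariantly.

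\begin{lemma}
\label{restriction}
Let $w$ be a lift of an arc with $\sigma(w)\subseteq\sigma$. If $y$ crosses $\sigma$, then composition with $\eta_\sigma$ is an isomorphism $HW(w,y_\sigma)\to HW(w,y)$. Otherwise $HW(w,y)=0$.
\end{lemma}

\begin{proof}
The endpoints of $w^\infty$ lie in no gap of $\sigma$. If $y$ does not cross $\sigma$, it is therefore not linked with $w^\infty$. If it does, represent $\eta_\sigma$ by a class in $HF(y_\sigma^m,y^0)$, where $m$ is so large that $y_\sigma^m$ is ahead of $y$ in both gaps. The sweep of this pair is a compact subset of the gaps of $\sigma$. It misses the endpoints of $w^n$ for $n\gg0$, and Lemma \ref{lines} applies.
\end{proof}

Let $\cA\subset\cE$ be the full subcategory of arcs, and let $\cA_S$ be the part belonging to the piece $S$. The only morphisms between different $\cA_S$ go from cylinders to pants. They form bimodules which split as direct sums indexed by the flags. For a flag $h=(C\subset P)$, let $r_h$ be the functor from right $\cA_P$-modules to right $\cA_C$-modules given by tensoring with the corresponding summand. By Lemma \ref{restriction}, it sends an arc to a sum of copies of $K_C$, up to shift, one for each end of the arc at $h$. So it restricts to a functor $r_h:\Fuk(P)\to\Fuk(C)$.

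\begin{proposition}
\label{isviterbo}
The functor $r_h$ is isomorphic to $R_h$.
\end{proposition}

\begin{proof}
We check (\ref{viterbo}) and apply Lemma \ref{unique}. We have just seen that $r_h(K_{23})=0$ and $r_h(K_{12})=K_C$. The class $r_h(t_P)$ is determined by $\eta\circ r_h(t_P)=t_P\circ\eta$. Composition respects the decomposition by lifts, so $r_h(t_P)$ is a multiple of $t_C$.

Let $e\subset v$ be a wall and a chamber over $h$, and let $\tilde\ell$ be the lift of $\ell_C$ with the same endpoints as $e$. On lifts with cell $e$ or $v$, the functor $HF(\tilde\ell,-)$ inverts the continuation classes and $\eta$, since their sweeps lie in the gaps of $e$. It computes both $HF(\ell_C,K_C)$ and $HF(\ell_C,K_{12})$. Hence $r_h(t_P)$ acts by the same scalar as $t_P$, and so it equals $t_C$.
\end{proof}

Since $\cA$ is triangular, a right $\cA$-module $X$ is the same as a collection of $\cA_S$-modules $X_S$ together with a map $r_hX_P\to X_C$ for each flag. Morphisms of $\cA$-modules are morphisms of such collections, commuting with the structure maps up to chosen homotopies (compare \cite[Section 4]{KL}).

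\begin{definition}
Let $\cQ$ be the category of $\cA$-modules for which all the maps $r_hX_P\to X_C$ are quasi-isomorphisms. Let $\cB\subset\cQ$ be the full subcategory where all the $X_S$ are perfect.
\end{definition}

By Propositions \ref{homs} and \ref{isviterbo}, $\cB$ is the right-hand side of (\ref{limit}). The category $\cQ$ is closed under cones and direct sums. The objects of $\cB$ are compact in $\cQ$, because the diagram is finite.

For a curve $L$ and a piece $S\neq\Sigma$, let $L_S$ be the direct sum of the arcs underlying the lifts $\lambda_\sigma$. Here $(\sigma,\lambda)$ runs over the orbits of crossing pairs, with $\sigma$ a cell over $S$ and $\lambda$ a lift of $L$. The sum is finite, with one term for each passage of $L$ through $S$. The classes $\eta_\sigma$ define a morphism $\eta:L_S\to L$.

\begin{proposition}
\label{functor}
The assignment $L\mapsto\cE(-,L)|_{\cA}$ defines an exact functor $\Phi:\Fuk(\Sigma)\to\cB$, with $\Phi(L)_S\simeq L_S$.
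\end{proposition}

\begin{proof}
Lemma \ref{restriction} with $\sigma(w)=\sigma$ says that $\eta$ identifies $L_S$ with $\Phi(L)_S$. The same lemma, with $\sigma(w)$ a wall of the chamber $\sigma$, says that $r_hL_P\to\Phi(L)_C$ is a quasi-isomorphism. So the Yoneda functor takes curves to $\cB$. It extends to $\Fuk(\Sigma)$ because $\cB$ is triangulated and split-closed.
\end{proof}

\section{The Fukaya category and pants decompositions}
In this section we prove that $\Phi$ is an equivalence. If $X$ is an $\cA$-module and $x$ is a lift of the arc $K$, we write $X(x)=H^*X(K)$. A class $f\in HW(x,y)$ induces a map $f^*:X(y)\to X(x)$.

\subsection{A \v{C}ech resolution}
Let $L$ be a curve. Put $L_\cP=\bigoplus_P L_P$ and $L_\cC=\bigoplus_C L_C$, viewed as sums of representable $\cA$-modules. Suppose that a lift $\lambda$ crosses a wall $e$, passing from the chamber $v$ to the chamber $v'$. By Lemma \ref{restriction} there is a unique class
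\[
\rho_{e,v}\in HW(\lambda_e,\lambda_v)\quad\text{with}\quad\eta_v\circ\rho_{e,v}=\eta_e,
\]
and likewise for $v'$. The differences $\rho_{e,v}-\rho_{e,v'}$ define a morphism $\delta:L_\cC\to L_\cP$ with $\eta\circ\delta=0$.

\begin{lemma}
\label{cech}
There is an exact triangle $L_\cC\xrightarrow{\delta}L_\cP\xrightarrow{\eta}\Phi(L)$ of $\cA$-modules. Hence for every $\cA$-module $X$ there is a long exact sequence
\begin{equation}
\label{les}
\cdots\to\Hom^*(\Phi(L),X)\to H^*X(L_\cP)\xrightarrow{\ \delta^*\ }H^*X(L_\cC)\to\cdots
\end{equation}
\end{lemma}

\begin{proof}
It suffices to check that we get a short exact sequence in cohomology on evaluating at each arc. On an arc in a pair of pants, $L_\cC$ vanishes and $\eta$ is an isomorphism. On the arc of a cylinder, with lift $w$, Lemma \ref{restriction} shows that we get a direct sum of sequences
\[
0\to\kappa\xrightarrow{(1,-1)}\kappa^2\xrightarrow{(1,1)}\kappa\to0,
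\]
one for each lift of $L$ crossing the wall $\sigma(w)$.
\end{proof}

\subsection{Dehn twists}
\label{twists}
Let $e$ be a wall. A generator of $\Pi_e$ moves its two gaps in opposite directions. Choose increasing identifications of the two gaps with $\bR$ in which this generator acts by $+1$ and $-1$. If a lift $\lambda$ of a curve crosses $e$, its \emph{twist} $\tw(e,\lambda)$ is the sum of the coordinates of its endpoints. This number is $\Pi_e$-invariant. Choosing coordinates for one wall in each orbit, we obtain a $\Pi$-invariant function of $(e,\lambda)$. Each curve thus has a finite non-empty set of twists.

Let $\tau$ be the product of the Dehn twists along all the pants curves. For each chamber $v$, there is a lift $\tilde\tau$ which is the identity on $v$ away from the walls. On the chamber $v'$ across a wall $e$ of $v$, it acts (again away from the walls) by a generator $\gamma$ of $\Pi_e$. We choose the handedness of $\tau$ so that $\gamma$ moves the gap of $v$ behind $e$ in the positive direction. If $\lambda$ crosses $e$, with endpoints in the gap $J$ of $v$ on the near side of $e$ and in the gap $J'$ of $v'$ on the far side, then
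\begin{equation}
\label{twisted}
\tilde\tau^n\lambda\ \text{ has its endpoints in $J$ and $\gamma^nJ'$.}
\end{equation}
We write $\tau^nL$ for the geodesic isotopic to the image of $L$. The intervals $J$ and $J'$ are relatively compact in the gaps of $e$. So (\ref{twisted}) shows that \emph{all twists of $\tau^nL$ are $n+O(1)$}.

\subsection{Full faithfulness}

\begin{proposition}
\label{vanishing}
Let $L$ and $L'$ be curves such that every twist of $L$ is greater than every twist of $L'$. Then $\Phi:HF^*(L,L')\to\Hom^*(\Phi(L),\Phi(L'))$ is an isomorphism.
\end{proposition}

\begin{proof}
By (\ref{les}) it suffices to show that the sequence
\[
0\to H^*\cE(L,L')\xrightarrow{\eta^*}H^*\cE(L_\cP,L')\xrightarrow{\delta^*}H^*\cE(L_\cC,L')\to0
\]
is exact. The curves $L$ and $L'$ are different, so $\Pi$ acts freely on pairs of lifts $(\lambda,\lambda')$. The sequence is the direct sum, over the orbits of such pairs, of the sequences
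\begin{equation}
\label{upstairs}
0\to HW(\lambda,\lambda')\xrightarrow{\eta^*}\bigoplus_{i\in\bZ}HW(\lambda_{v_i},\lambda')\xrightarrow{\delta^*}\bigoplus_{i\in\bZ}HW(\lambda_{e_i},\lambda')\to0,
\end{equation}
where $\dots,e_i,v_i,e_{i+1},\dots$ are the walls and chambers crossed by $\lambda$, in order.

Let $\lambda$ run from $a$ to $b$. Let $a_i\in(a,b)$ and $b_i\in(b,a)$ be the endpoints of $e_i$, and put $A_i=(a_i,a_{i+1})$ and $B_i=(b_{i+1},b_i)$; see Figure \ref{zigzag}. The gaps of $v_i$ which contain $a$ and $b$ are $(b_i,a_i)$ and $(a_{i+1},b_{i+1})$. Therefore
\[
\lambda_{e_i}^\infty\ \text{ joins $a_i$ to $b_i$},\qquad\lambda_{v_i}^\infty\ \text{ joins $a_i$ to $b_{i+1}$},
\]
and the sweeps are as follows:
\[
\rho_{e_i,v_i}:\ \{a_i\}\cup\overline{B_i},\qquad
\rho_{e_{i+1},v_i}:\ \overline{A_i}\cup\{b_{i+1}\},\qquad
\eta_{v_i}:\ [a,a_i]\cup[b,b_{i+1}].
\]

\begin{figure}[ht]
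\centering
\begin{tikzpicture}[scale=1.9]
\draw (0,0) circle (1);
\draw[thick,->] (180:1) node[left]{$a$} -- (0:1) node[right]{$b$};
\node at (0.8,0.1) {$\lambda$};
\draw (235:1) node[below left]{$a_{i}$} -- (125:1) node[above left]{$b_{i}$};
\draw (270:1) node[below]{$a_{i+1}$} -- (90:1) node[above]{$b_{i+1}$};
\draw (305:1) node[below right]{$a_{i+2}$} -- (55:1) node[above right]{$b_{i+2}$};
\draw[dashed] (235:1) -- (90:1);
\draw[dashed] (270:1) -- (55:1);
\node at (252:0.85) {\small $A_i$};
\node at (110:0.85) {\small $B_i$};
\end{tikzpicture}
\caption{The zigzag formed by the walls $\lambda_{e_i}^\infty$ (solid) and the geodesics $\lambda_{v_i}^\infty$ (dashed).}
\label{zigzag}
\end{figure}

These geodesics form a zigzag. It cuts $\bH$ into regions, each of which meets the circle at infinity in one of the intervals $A_i$ or $B_i$. Geodesics and intervals are ordered as
\[
\dots,\ \lambda_{e_i}^\infty,\ B_i,\ \lambda_{v_i}^\infty,\ A_i,\ \lambda_{e_{i+1}}^\infty,\ B_{i+1},\ \dots
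\]
Each endpoint of $\lambda'$ lies in one of the intervals, and $\lambda'$ is linked exactly with the geodesics listed between these two intervals. So the non-zero summands of the last two terms of (\ref{upstairs}) form a string of consecutive one-dimensional spaces. By (\ref{rule}), the component of $\delta^*$ between any two neighbours in the string is an isomorphism. There are three cases.
\begin{enumerate}
\item \emph{Both endpoints lie in intervals $A_i$, or both in intervals $B_i$.} Then $HW(\lambda,\lambda')=0$. The string has even length, so $\delta^*$ is an isomorphism.
\item \emph{The endpoints lie in $B_i$ and $A_j$, with $i\leq j$.} The string is $v_i,e_{i+1},\dots,e_j,v_j$. So $\delta^*$ is surjective, and its kernel projects isomorphically to $HW(\lambda_{v_i},\lambda')$. The sweep of $\eta_{v_i}$ misses $B_i$ and $A_j$. By (\ref{rule}), $\eta^*$ is an isomorphism onto this kernel.
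\item \emph{The endpoints lie in $B_i$ and $A_j$, with $i>j$.} Then one endpoint lies in $(a,a_i)$ and the other in $(b,b_i)$. So $\lambda'$ is ahead of $\lambda$ in both gaps of $e_i$, and $\tw(e_i,\lambda')>\tw(e_i,\lambda)$. This is excluded by our hypothesis.
\end{enumerate}
Hence (\ref{upstairs}) is always exact.
\end{proof}

\begin{corollary}
\label{ff}
The functor $\Phi$ is fully faithful.
\end{corollary}

\begin{proof}
For $n\gg0$, Proposition \ref{vanishing} applies to all the pairs $(\tau^n\zeta_i,\zeta_j)$. Both the $\tau^n\zeta_i$ and the $\zeta_j$ form a chain, so each family split-generates $\Fuk(\Sigma)$ by Theorem \ref{chain}. In each variable, the condition that $\Phi$ be an isomorphism on $\Hom^*$ is stable under shifts, cones and summands.
\end{proof}

\subsection{Essential surjectivity}
We first show that sections extend from a cylinder to a pair of pants after twisting. Let $x$ be a lift of an arc whose cell is a chamber $v$, with endpoints in the gaps $I$ and $J$. Let $e$ and $e'$ be the walls bounding these gaps. Let $\gamma$ be the generator of $\Pi_e$ which moves $J$ in the positive direction. Let $w$ be a lift with cell $e$, and choose generators $f_n\in HW(w,\gamma^nx)$.

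\begin{lemma}
\label{extend}
Let $X\in\cQ$ and $\theta\in X(w)$. For all $n\gg0$ there is a class $\xi\in X(\gamma^nx)$ such that $f_n^*\xi=\theta$, and such that $f^*\xi=0$ for every $f\in HW(w',\gamma^nx)$ with $\sigma(w')=\gamma^ne'$.
\end{lemma}

\begin{proof}
The sweep of $f_n$ is $\{I^+\}\cup[\gamma^nJ^+,I^-]$, and it misses the endpoints of $\gamma^{n-1}x$. By (\ref{rule}) there is a class $g_n\in HW(\gamma^nx,\gamma^{n-1}x)$ with $g_n\circ f_n=f_{n-1}$. Let $h$ be the flag of $e\subset v$. We claim that for every $\cA_P$-module $M$ the induced map
\[
\varinjlim_n M(\gamma^nx)\to(r_hM)(w)
\]
is an isomorphism. Both sides are homological functors of $M$ which preserve direct sums, so we may assume that $M$ is represented by an arc. The map is then the sum of the maps $\varinjlim_n HW(\gamma^nx,y)\to HW(w,y)$, over the lifts $y$ of this arc with cell $v$. The sweep of $f_n$ shrinks to $\{I^+,I^-\}$, so it eventually misses the endpoints of any given $y$. The claim follows from (\ref{rule}).

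Take $M=X_P$, so that $r_hM\simeq X_C$. For $n\gg0$ we obtain $\theta=f_{n-1}^*\xi'$ for some $\xi'\in X(\gamma^{n-1}x)$. We set $\xi=g_n^*\xi'$, and then $f_n^*\xi=\theta$. The line $\gamma^{n-1}x$ has no endpoint in $\gamma^nJ$, so $HW(w',\gamma^{n-1}x)=0$. Therefore $f^*\xi=(g_n\circ f)^*\xi'=0$.
\end{proof}

\begin{proposition}
\label{generation}
If $X\in\cQ$ is non-zero, then $\Hom^*(\Phi(L),X)\neq0$ for some curve $L$.
\end{proposition}

\begin{proof}
We have $X_P\neq0$ for some pair of pants $P$. At least one boundary circle of $P$ is not glued to another boundary circle of $P$, and the two seams ending on it generate $\Fuk(P)$. So there is a seam $K$, with its ends on two different pants curves, and a non-zero class $\xi_0\in H^*X(K)$.

Draw the three seams in every pair of pants, and join their ends across each pants curve without creating crossings. The component containing $K$ is a simple closed curve which forms no bigon with the pants curves. Let $L_0$ be the corresponding geodesic. It has a lift $\lambda$ crossing consecutive cells $v_{-1},e_0,v_0,e_1,v_1$ such that $\lambda_{v_0}$ is a lift of $K$.

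Let $\tilde\tau$ be the lift of $\tau$ which is the identity on $v_0$. Put $L=\tau^nL_0$, and let $\mu$ be its lift with the same endpoints as $\tilde\tau^n\lambda$. Then $\mu$ crosses the same five cells. By (\ref{twisted}),
\[
\mu_{v_{-1}}=\gamma_0^n\lambda_{v_{-1}},\qquad\mu_{v_0}=\lambda_{v_0},\qquad\mu_{v_1}=\gamma_1^n\lambda_{v_1},
\]
where $\gamma_i\in\Pi_{e_i}$ is the generator appearing in Lemma \ref{extend}. The walls $e_0$ and $e_1$ lie in different $\Pi$-orbits, so we are free to choose $\mu_{e_i}=\lambda_{e_i}$ for $i=0,1$. Up to non-zero scalars, the classes $\rho_{e_i,v_0}^*\xi_0$ are then independent of $n$.

For $n\gg0$, Lemma \ref{extend} provides $\xi_{\pm1}\in X(\mu_{v_{\pm1}})$ such that
\[
\rho_{e_0,v_{-1}}^*\xi_{-1}=\rho_{e_0,v_0}^*\xi_0,\qquad\rho_{e_1,v_1}^*\xi_1=\rho_{e_1,v_0}^*\xi_0,
\]
and which restrict to zero on the other walls through which $\mu$ enters $v_{-1}$ and leaves $v_1$. Thus $\xi_{-1}+\xi_0+\xi_1\in H^*X(L_\cP)$ lies in the kernel of $\delta^*$. Since $e_0$ and $e_1$ lie in different orbits, the stabilizer of $\mu$ does not carry $v_0$ to $v_{\pm1}$. So $\xi_0$ lies in a different summand of $H^*X(L_\cP)$ from $\xi_{\pm1}$, and the sum is non-zero. The proposition now follows from (\ref{les}).
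\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{generation}, the objects $\Phi(L)$ are compact generators of $\cQ$. They therefore split-generate all the compact objects of $\cQ$ \cite{Ne}, and in particular they split-generate $\cB$. By Corollary \ref{ff}, $\Phi$ is fully faithful, so its essential image is triangulated and split-closed. Hence $\Phi$ is an equivalence.
\end{proof}

\section{Matrix factorizations and weights}
\label{mirror}
We end by rewriting the limit in the form used for mirror symmetry in \cite[Section 3]{PS21}. The input is the equivalence of \cite{AAEKO} between the exact wrapped category of $P$ and $\MF(\bA^3,y_1y_2y_3)$. For cyclically ordered $i,j,l$, it takes the seam $K_{ij}$ to the factorization $(y_iy_j,y_l)$, and the chord around the $i$-th boundary circle to $\pm y_i$.

\begin{corollary}
The category $\Fuk(\Sigma)$ is equivalent to the limit of the following diagram.
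\begin{itemize}
\item Each pair of pants contributes $\MF(\bA^3,\alpha_Px_1x_2x_3)$, with one coordinate for each of its flags.
\item Each cylinder contributes $\Perf\kappa[x,\tilde x]/(x\tilde x-1)$, where $x,\tilde x$ are the coordinates of its two flags.
\item Each flag contributes restriction to the locus where its coordinate is invertible, followed by Kn\"orrer periodicity. The shift is fixed by the orientations of the seams.
\end{itemize}
The scalars $\alpha_P$ have product $q^{-\Area(\Sigma)}$ if $\kappa=\Lambda$, and product $1$ if $\kappa=k$.
\end{corollary}

\begin{proof}
As coordinates we take the chords normalized as in Section \ref{prelimfuk}. The two chords of $K_C$ are inverse to each other up to a scalar, and both act by $1$ on $HF(\ell_C,K_C)$. So $x\tilde x=1$. Restriction followed by Kn\"orrer periodicity satisfies (\ref{viterbo}), so it agrees with $R_h$ by Lemma \ref{unique}.

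It remains to find $\alpha_P$. Choose a primitive $\vartheta$ of the symplectic form on $\widehat P$. Rescaling generators by their actions identifies $\Fuk(P)$ with the exact category, with scalars extended to $\kappa$. Let $\ell_1,\ell_2,\ell_3$ be the pants curves in $\widehat P$, oriented as the boundary of the region they enclose, and let $A_P$ be the area of this region. The action of $y_i$ on Floer cohomology with $\ell_i$ counts one triangle, whose boundary runs once around $\ell_i$ backwards. So $y_i$ acts by $\pm q^{-\int_{\ell_i}\vartheta}$, and by Stokes' theorem
\[
y_1y_2y_3=\epsilon\,q^{-A_P}x_1x_2x_3.
\]
The sign $\epsilon$ is the same for every $P$, since signs depend only on orientations and spin structures. There are $2g-2$ pairs of pants, so $\prod_P\alpha_P=q^{-\Area(\Sigma)}$. For $\kappa=k$ the same computation applies with $q=1$.
\end{proof}

Rescaling a coordinate moves a scalar between a pair of pants and an adjacent cylinder, so only the product of the weights matters. In the notation of \cite{PS21}, with $G$ the dual graph of $\cP$, the limit above is therefore $\cB^\omega_\Lambda(G,q^{-\Area(\Sigma)})$ in the Novikov setting and $\cB^\omega_k(G,1)$ in the balanced setting.

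\end{document}
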